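\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\LH{\mathrm{L}(\mathcal{H})}
\def\Tr{\mathrm{Tr}\,}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}
\baselineskip=15pt

\title{Pinchings and linear combinations of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We prove a simultaneous pinching theorem and deduce that every operator on a separable, infinite dimensional Hilbert space is a linear combination of {\it six} orthogonal projections. We show that five do not suffice, which determines the number sought since the work of Fillmore and Pearcy--Topping in 1967. We also lower from fourteen to eight the bound of Davidson and Marcoux for linear combinations in a unitary orbit.

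\section{The six projections theorem}

Let $\LH$ be the algebra of bounded operators on a complex, separable, infinite dimensional Hilbert space $\cH$. Projections are selfadjoint, and a symmetry is a selfadjoint unitary, possibly $\pm I$. Unitary equivalence is denoted by $\simeq$, the Hilbert--Schmidt norm by $\|\cdot\|_2$, and the essential numerical range by $W_e(\cdot)$. For a selfadjoint operator, $W_e$ is the convex hull of the essential spectrum.

How many projections are needed to write an arbitrary operator as a linear combination? Here is the answer.

\begin{theorem}\label{six}
Every operator in $\LH$ is a linear combination of six projections. Some compact operators are not linear combinations of five projections.
\end{theorem}

Fillmore \cite{F} showed that $257$ projections suffice, and Pearcy and Topping \cite{PT} reduced this to $16$. Later work dealt with real combinations representing a selfadjoint operator. Paszkiewicz \cite{P} obtained six terms, Matsumoto \cite{M} five, and Rabanovich \cite{R} four, which is optimal; see also Goldstein and Paszkiewicz \cite{GP}. Treating the real and imaginary parts separately gives eight projections for a general operator. To our knowledge this was the best upper bound, and no operator was known to require more than five.

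The projections of infinite rank and corank form one unitary orbit. More generally, the unitary orbit of $A$ spans $\LH$ whenever $A$ is not scalar plus compact \cite[Theorem 6.11]{Wu}, and Davidson and Marcoux \cite{DM} proved that fourteen terms are always enough. We improve this as follows.

\begin{theorem}\label{eight}
Let $A\in\LH$ be not scalar plus compact, and let $\zeta=e^{i\pi/4}$. For every $T\in\LH$ there exist $c\in\bC$ and unitaries $U_0,\dots,U_7$ such that
$$
T=c\sum_{k=0}^{7}\zeta^k\,U_kAU_k^*.
$$
\end{theorem}

Our starting point is Bourin's pinching theorem \cite{B}: {\it if $W_e(A)$ contains the unit disc and $\sup_n\|X_n\|<1$, then $A$ is unitarily equivalent to an operator matrix with diagonal blocks $X_1,X_2,\dots$} Behind it lies the fact that finite dimensional choices do not affect $W_e(A)$. An exact decomposition can thus be built piece by piece, each defect being repaired with new vectors supplied by the essential numerical range. Bourin and Lee \cite{BL} combined this theorem with a change of sign in the off-diagonal blocks to study sums of two operators in a unitary orbit.

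In Section 2 we run such a construction for several operators at once, which gives six projections. Section 3 contains the lower bound. Theorem \ref{eight} is proved in Section 4, and Section 5 lists what remains open.

\section{Simultaneous pinchings}

After one common perturbation, finitely many selfadjoint operators all admit a scalar pinching with two blocks. The decomposition of $\cH$ depends on the operator.

\begin{theorem}\label{simul}
Let $T_1,\dots,T_r\in\LH$ be selfadjoint and let $m_j$ be the midpoint of $W_e(T_j)$. There exist a selfadjoint $S\in\LH$ and bounded real sequences $\{\mu_{j,n}\}_{n=1}^\infty$ such that
$$
T_j+S\simeq\bigoplus_{n=1}^{\infty}\begin{pmatrix} m_j&\mu_{j,n}\\ \mu_{j,n}&m_j\end{pmatrix},\qquad j=1,\dots,r.
$$
\end{theorem}

\begin{proof}
We may assume that $m_j=0$, so that $W_e(T_j)=[-\rho_j,\rho_j]$ and $\pm\rho_j$ belong to the essential spectrum of $T_j$. Fix $b>\max_j\|T_j\|$. Call a selfadjoint, finite rank operator $S$ {\it admissible} if
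$$
\|T_l+S\|<\rho_l+b\qquad (l=1,\dots,r).
$$
Thus $0$ is admissible. In the first two steps, $S$ is admissible, $j$ is fixed, and $X=T_j+S$.

(1) {\it Given a finite dimensional subspace $\cF$, there exist an admissible $S'$, equal to $S$ on $\cF$, and a finite dimensional subspace $\cG\supset\cF$ invariant under $T_j+S'$.}

This is the Weyl--von Neumann argument. Split the spectrum of $X$ into finitely many Borel sets of diameter at most $\delta$, with spectral projections $E_k$. Let $P$ be the projection onto $\cG=\sum_kE_k(\cF+X\cF)$. It commutes with the $E_k$, hence $\|(I-P)XP\|\le\delta$. The operator
$$
S'=S-(I-P)XP-PX(I-P)
$$
is admissible for small $\delta$, and $T_j+S'$ commutes with $P$. Since $\cF+X\cF\subset\cG$, we have $S'=S$ on $\cF$.

(2) {\it Let $\cG$ be a finite dimensional invariant subspace of $X$, and let $\nu$ be real with $|\nu|<\rho_j+b$. There exist an admissible $S'$, equal to $S$ on $\cG$, and a unit vector $v\perp\cG$ such that $(T_j+S')v=\nu v$.}

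Let $\nu_0$ be an endpoint of $W_e(T_j)$ nearest to $\nu$. As $\rho_j<b$, we have $|\nu-\nu_0|<b$. Take an orthonormal sequence $\{v_n\}$ in $\cG^\perp$ such that $y_n=(X-\nu_0I)v_n\to0$, and note that $y_n\perp\cG$. Define selfadjoint operators by
$$
K_nh=\bigl(\nu-\nu_0+\langle y_n,v_n\rangle\bigr)\langle h,v_n\rangle v_n-\langle h,v_n\rangle y_n-\langle h,y_n\rangle v_n.
$$
Then $K_n$ vanishes on $\cG$ and $(X+K_n)v_n=\nu v_n$. Moreover $\|K_n\|\to|\nu-\nu_0|$, while $K_n\to0$ strongly.

Fix $l$ and $\delta>0$, and put $Y=T_l+S$. The spectral projection $Q$ of $Y$ for $\{t:|t|>\rho_l+\delta\}$ has finite rank, so $\|K_nQ\|\to0$. Hence $Y+K_n$ is asymptotically block diagonal with respect to $Q$, and
$$
\limsup_n\|Y+K_n\|\le\max\bigl\{\|Y\|,\ \rho_l+\delta+|\nu-\nu_0|\bigr\}.
$$
The right side is less than $\rho_l+b$ for small $\delta$. So $S'=S+K_n$ is admissible for large $n$.

(3) Let $\{e_n\}$ be an orthonormal basis of $\cH$, and let $j(n)$ run cyclically through $1,\dots,r$. Starting with $S_0=0$ and $\cG_0=\{0\}$, we construct admissible operators $S_n$ and finite dimensional subspaces $\cG_n\supset\cG_{n-1}+\bC e_n$ such that $S_n=S_{n-1}$ on $\cG_{n-1}$ and $\cG_n$ is invariant under $T_{j(n)}+S_n$.

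At stage $n$, put $j=j(n)$ and apply (1) to $S_{n-1}$ and $\cF=\cG_{n-1}+\bC e_n$. We get $S'$ and $\cG$. The subspace $\cG_{n-r}$, taken to be $\{0\}$ if $n\le r$, is still invariant under $T_j+S'$. Hence $\cG\ominus\cG_{n-r}$ has an orthonormal basis of eigenvectors, with eigenvalues $\mu_1,\dots,\mu_d$ of modulus less than $\rho_j+b$. Apply (2) successively with $\nu=-\mu_1,\dots,-\mu_d$, each time adjoining the new eigenvector to $\cG$. This yields $S_n$ and $\cG_n$. By construction, $\cG_n\ominus\cG_{n-r}$ is an orthogonal sum of planes on which $T_j+S_n$ has two eigenvalues $\mu,-\mu$.

The sequence $\{S_n\}$ is bounded and eventually constant at each vector of the dense subspace $\bigcup_n\cG_n$. It therefore has a selfadjoint strong limit $S$, equal to $S_n$ on $\cG_n$. For each $j$, the spaces $\cG_n\ominus\cG_{n-r}$ with $j(n)=j$ have orthogonal sum $\cH$. Since $\mathrm{diag}(\mu,-\mu)\simeq\left(\begin{smallmatrix}0&\mu\\ \mu&0\end{smallmatrix}\right)$, the proof is complete.
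\end{proof}

The two off-diagonal blocks now become pairs of projections, by the standard device also used in \cite{R} and \cite{GP}.

\begin{cor}\label{tuple}
Any $m$ selfadjoint operators in $\LH$ belong to the real linear span of $2m+2$ projections of infinite rank and corank.
\end{cor}

\begin{proof}
Let $T_1,\dots,T_m$ be the operators and apply Theorem \ref{simul} to them together with $T_0=0$. Take $t$ so large that $a_j:=m_j+t>\sup_n|\mu_{j,n}|$ for all $j$. If $|\mu|<a$, choose $w$ with $|w|=1$ and $\re w=\mu/a$. Then
$$
\begin{pmatrix} a&\mu\\ \mu&a\end{pmatrix}=a\left\{\frac12\begin{pmatrix}1&w\\ \bar w&1\end{pmatrix}+\frac12\begin{pmatrix}1&\bar w\\ w&1\end{pmatrix}\right\},
$$
and the braces contain two rank one projections. Thus $T_j+S+tI=a_j(P_j+Q_j)$, where $P_j,Q_j$ are projections of infinite rank and corank. Subtracting the equation for $j=0$ gives
$$
T_j=a_j(P_j+Q_j)-a_0(P_0+Q_0),\qquad j=1,\dots,m. \qedhere
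$$
\end{proof}

For $m=1$ we recover the four projections of \cite{R}. For $m=2$, with $T_1=\re T$ and $T_2=\im T$, we obtain the first half of Theorem \ref{six}.

\section{Five projections}

The second half of Theorem \ref{six} holds in a stronger form.

\begin{prop}\label{meagre}
The compact operators which are linear combinations of $I$ and five projections form a meagre subset of the Banach space of all compact operators on $\cH$.
\end{prop}

The obstruction is an inequality $|\Tr K|\le M\|K\|_2^2$, which fails for a small multiple of a projection of large rank. We prove it in two situations. In both lemmas the symmetries may act on any Hilbert space, separable or not.

\subsection{Four symmetries and a nonzero scalar}

The two reflections in the next proof are familiar from the study of scalar sums of four projections \cite{KRS}.

\begin{lemma}\label{four}
The set of $(r_1,\dots,r_4,\lambda)\in\bR^5$ with $\lambda\ne0$ is a countable union of compact sets, on each of which the following holds with a single constant $M$. If $J_1,\dots,J_4$ are symmetries and $K=\sum_ir_iJ_i-\lambda I$ has finite rank, then
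$$
|\Tr K|\le M\|K\|_2^2.
$$
\end{lemma}

\begin{proof}
Write $K=X-Y$ with $X=r_1J_1+r_2J_2$ and $Y=\lambda I-r_3J_3-r_4J_4$. The set
$$
\Sigma=\bigl(\{\pm r_1\pm r_2\}\cup\{\lambda\pm r_3\pm r_4\}\bigr)+2\lambda\bZ
$$
is discrete, and it is invariant under $x\mapsto-x$ and $x\mapsto2\lambda-x$. For an integer $N\ge1$, consider the parameters such that $|r_i|\le N$, $1/N\le|\lambda|\le N$, and distinct points of $\Sigma$ are at distance at least $1/N$. These compact sets cover all parameters. We fix $N$, and the implied constants below depend only on $N$.

(1) The skew-adjoint operator $R=J_1J_2-J_2J_1$ anticommutes with $J_1$ and $J_2$. On $\ker R$ the two symmetries commute, so the spectrum of $X$ there lies in $\Sigma$. On $(\ker R)^\perp$, the unitary in the polar decomposition of $R$ carries $X$ to $-X$. The same applies to $Y-\lambda I$. Hence, for a continuous function $\chi$ vanishing on $\Sigma$,
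\begin{equation}\label{reflect}
\chi(X)\simeq\chi(-X),\qquad \chi(Y)\simeq\chi(2\lambda I-Y).
\end{equation}

(2) Let $\chi(x)=\int e^{isx}\hat\chi(s)\,ds$ be smooth and compactly supported, and put $c_\chi=\int(|s|+s^2)|\hat\chi(s)|\,ds$. This constant is unchanged by translating or reflecting $\chi$. Duhamel's formula
$$
e^{isX}-e^{isY}=is\int_0^1e^{is\tau X}Ke^{is(1-\tau)Y}\,d\tau
$$
gives $\|\chi(X)-\chi(Y)\|_p\le c_\chi\|K\|_p$ for the Schatten norms with $p=1,2$. Take the trace in the same formula and use $\|e^{is\tau X}-e^{is\tau Y}\|_2\le|s|\,\|K\|_2$. We get the standard second order estimate
\begin{equation}\label{second}
\bigl|\Tr(\chi(X)-\chi(Y))-\Tr(\chi'(Y)K)\bigr|\le c_\chi\|K\|_2^2.
\end{equation}

Suppose in addition that $\chi$ vanishes on $\Sigma$ and is supported in $[-5N,5N]$. By \eqref{reflect}, with infinite values allowed,
\begin{align*}
\|\chi(X)\|_p=\|\chi(-X)\|_p&\le\|\chi(-Y)\|_p+c_\chi\|K\|_p\\
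&=\|\chi(Y-2\lambda I)\|_p+c_\chi\|K\|_p\le\|\chi(X-2\lambda I)\|_p+2c_\chi\|K\|_p.
\end{align*}
The function $\chi(\cdot-2\lambda)$ also vanishes on $\Sigma$, so we can iterate. Since $\chi(X-2n\lambda I)=0$ for $n=4N^2$, we conclude that
\begin{equation}\label{chain}
\|\chi(X)\|_p+\|\chi(Y)\|_p=O(c_\chi\|K\|_p),\qquad p=1,2.
\end{equation}

(3) Fix a smooth odd function $\eta$, supported in $(-1/(2N),1/(2N))$, with $\eta'(0)=1$. Set $\psi(x)=\sum_{\sigma\in\Sigma}\eta(x-\sigma)$. Both $\psi$ and $1-\psi'$ vanish on $\Sigma$, and
$$
\psi(-x)=\psi(2\lambda-x)=-\psi(x).
$$
Fix a smooth cutoff equal to $1$ on $[-4N,4N]$ and supported in $[-5N,5N]$. Multiplying $\psi$ or $1-\psi'$ by it does not alter these functions near the spectra of $X$ and $Y$, and yields functions with $c_\chi=O(1)$.

By \eqref{chain}, $\psi(X)$ and $\psi(Y)$ are trace class. By \eqref{reflect}, each is unitarily equivalent to its negative, so both traces vanish. Now \eqref{second} gives $\Tr(\psi'(Y)K)=O(\|K\|_2^2)$. Finally, by \eqref{chain} again,
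$$
\bigl|\Tr\bigl((1-\psi')(Y)K\bigr)\bigr|\le\|(1-\psi')(Y)\|_2\,\|K\|_2=O(\|K\|_2^2).
$$
Adding the last two estimates proves the lemma.
\end{proof}

\subsection{Five symmetries and two relations}

When the scalar term is absent, we use both real relations. We encode them in an operator polynomial and follow its eigenvalues in the complex plane. This device is borrowed from the theory of Lax matrices and their spectral curves; see for instance \cite{Be}.

\begin{lemma}\label{five}
The set of $(r_1,\dots,r_5,t_1,\dots,t_5)\in\bR^{10}$, with nonzero $r_i$ and distinct $t_i$, is a countable union of compact sets, on each of which the following holds with a single constant $M$. If $J_1,\dots,J_5$ are symmetries and
$$
K_0=\sum_ir_iJ_i,\qquad K_1=\sum_ir_it_iJ_i
$$
have finite rank, then $|\Tr K_0|\le M(\|K_0\|_2^2+\|K_1\|_2^2)$.
\end{lemma}

\begin{proof}
Put $\kappa^2=\|K_0\|_2^2+\|K_1\|_2^2$ and $\Delta(z)=\prod_i(z-t_i)$. Let $f$ be the polynomial of degree at most $4$ such that $f(t_i)=(r_i\Delta'(t_i))^2>0$ for all $i$. Call a parameter of the first kind if $f$ is the square of a polynomial, and of the second kind otherwise. The first kind is relatively closed, so both kinds form $\sigma$-compact sets. It suffices to find, near each parameter, a constant $M$ valid for all parameters of the same kind. The implied constants below are uniform in this sense, and do not depend on the $J_i$.

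(1) Consider the operator polynomial
$$
p(z)=\sum_ir_iJ_i\prod_{j\ne i}(z-t_j)=K_0z^4+\Bigl(K_1-K_0\sum_jt_j\Bigr)z^3+u(z),
$$
where $\deg u\le2$. Since $p(t_i)^2=f(t_i)I$, we have
\begin{equation}\label{curve}
p(z)^2=f(z)I+\Delta(z)C(z)
\end{equation}
for an operator polynomial $C$. Clearly $C(z)$ commutes with $p(z)$. As $\deg u^2\le4<\deg\Delta$, the polynomial $C$ is also the quotient in the division of $p^2-u^2$ by $\Delta$. Hence its coefficients have finite rank and Hilbert--Schmidt norm $O(\kappa)$.

(2) Let $c_1,\dots,c_{n(z)}$ be the nonzero eigenvalues of $C(z)$, counted with algebraic multiplicity, and let $Q(z)$ be the corresponding Riesz projection. Triangularize $C(z)$ and $p(z)$ simultaneously on the range of $Q(z)$, and let $y_k$ be the diagonal entries of $p(z)$. Then
\begin{equation}\label{eigen}
y_k^2=f(z)+\Delta(z)c_k,\qquad\sum_k|c_k|^2\le\|C(z)\|_2^2.
\end{equation}
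On $\ker Q(z)$ the finite rank operator $C(z)p(z)$ is nilpotent. Therefore
$$
h(z):=\sum_kc_ky_k=\Tr(C(z)p(z))
$$
is a polynomial.

We claim that $\theta(z):=\sum_ky_k$ agrees, off a finite set, with a polynomial of degree at most $4$, whose coefficient of $z^4$ is $\Tr K_0$.

Indeed, $\det(I-wC(z))$ is a polynomial in $(z,w)$, so $n(z)$ equals its maximum $n$ off a finite set. There $Q(z)$ is holomorphic, and so is $\theta(z)=\Tr(p(z)Q(z))$. The bound $|\theta(z)|\le n\|p(z)\|$ shows that the singularities are removable and that $\theta$ extends to a polynomial of degree at most $4$. We keep the name $\theta$ for this polynomial.

As $z\to\infty$, we have $z^{-4}p(z)\to K_0$ in norm. The eigenvalues of $z^{-4}p(z)$ near the nonzero eigenvalues of $K_0$ thus have a sum tending to $\Tr K_0$. They come from eigenvalues $y$ of $p(z)$ with $|y|^2$ of order $|z|^8$, so that $y^2\ne f(z)$. By \eqref{curve}, these occur among the $y_k$ with their full multiplicity. The other numbers $z^{-4}y_k$, at most $n$ of them, tend to $0$. This proves the claim.

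(3) Suppose that $v^2=1+x$ and $\re v\ge0$. Then $|1+v|\ge1$ and $|v-1|\le|x|$, whence
\begin{equation}\label{root}
\Bigl|v-1-\frac{xv}{2}\Bigr|=\frac{|x|\,|1-v|\,|2+v|}{2|1+v|}\le|x|^2.
\end{equation}
Take a closed disc containing no zero of $f$, and a branch of $\sqrt f$ on it. The function
$$
\Phi=\frac1{\sqrt f}\Bigl(\theta-\frac{\Delta h}{2f}\Bigr)
$$
is holomorphic there. For $z$ off the finite set of step (2), choose signs $\varepsilon_k$ such that $v_k=\varepsilon_ky_k/\sqrt{f(z)}$ has nonnegative real part. Apply \eqref{root} to $v_k$ and $x_k=\Delta(z)c_k/f(z)$, multiply by $\varepsilon_k$, and sum. By \eqref{eigen},
$$
\Bigl|\Phi(z)-\sum_k\varepsilon_k\Bigr|\le\sum_k|x_k|^2=O(\kappa^2).
$$
Since $\sum_k\varepsilon_k$ is real, $\im\Phi=O(\kappa^2)$, and by continuity this holds on the whole disc. The Schwarz integral formula then gives $\Phi'=O(\kappa^2)$ on the concentric disc of half the radius.

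Consequently, the analytic continuation of $\Phi$ along a fixed path avoiding the zeros of $f$ varies by $O(\kappa^2)$. The finitely many discs used to cover the path also serve for nearby parameters.

(4) Join $t_1$ to each $t_i$ by such a path, and continue $\sqrt f$ along it. Since $\Delta(t_i)=0$,
$$
\theta(t_i)=\Phi(t_i)\sqrt{f(t_i)}=\Phi(t_1)\sqrt{f(t_i)}+O(\kappa^2).
$$
For a parameter of the first kind, $\sqrt f$ is a polynomial of degree at most $2$. Thus the polynomial $\theta-\Phi(t_1)\sqrt f$ is $O(\kappa^2)$ at the five points $t_i$.

For a parameter of the second kind, $f$ has a zero of odd multiplicity. So there is a loop based at $t_1$ along which $\sqrt f$ changes sign, and this remains true for nearby parameters. Then $\Phi$ also changes sign, whence $\Phi(t_1)=O(\kappa^2)$. Thus $\theta$ itself is $O(\kappa^2)$ at the five points.

In both cases, Lagrange interpolation shows that the coefficient of $z^4$ in $\theta$ is $O(\kappa^2)$. By step (2), this coefficient is $\Tr K_0$.
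\end{proof}

\subsection{A category argument}

\begin{proof}[Proof of Proposition \ref{meagre}]
A combination of $I$ and five projections has the form $T=\alpha I+\sum_{i=1}^5c_iJ_i$ with symmetries $J_i$. We first check that, for some angle $\varphi$, one of the following holds.
\begin{itemize}
\item[(a)] $\re(e^{i\varphi}T)$ has the form of $K$ in Lemma \ref{four}, with $\lambda\ne0$.
\item[(b)] $\re(e^{i\varphi}T)$ and $\im(e^{i\varphi}T)$ have the form of $K_0$ and $K_1$ in Lemma \ref{five}.
\end{itemize}
If two of the $c_i$ are linearly dependent over $\bR$, choose $\varphi$ so that $\re(e^{i\varphi}c_i)=0$ for both. Three symmetries remain. Taking $I$ as the fourth one, with a suitable coefficient, we get (a).

Suppose now that the $c_i$ are pairwise independent over $\bR$. If $\alpha\ne0$, some $c_i$ is independent of $\alpha$, and choosing $\re(e^{i\varphi}c_i)=0$ again gives (a). If $\alpha=0$, choose $\varphi$ such that no $e^{i\varphi}c_i$ is purely imaginary, and write $e^{i\varphi}c_i=r_i(1+t_i\sqrt{-1})$. The $t_i$ are distinct, so (b) holds.

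Let $\Omega$ be one of the compact parameter sets in the two lemmas, with constant $M$. Let $\Theta$ be one of four closed arcs of length $\pi/2$ covering the circle. Denote by $\mathcal Z$ the set of compact operators satisfying the corresponding condition, (a) or (b), with parameters in $\Omega$ and $\varphi\in\Theta$. There are countably many such sets, so it suffices to show that $\mathcal Z$ is nowhere dense.

Let a finite rank operator $T$ be the norm limit of a sequence in $\mathcal Z$. Passing to a subsequence, we may assume that the parameters and the angles converge. In an ultrapower of $\cH$, the sequences of symmetries define symmetries, and $T$ defines $T\oplus0$ because it has finite rank. So $T\oplus0$ satisfies (a) or (b) with the limiting parameters. The relevant lemma gives
\begin{equation}\label{obstruction}
|\Tr\re(e^{i\varphi}T)|\le M\|T\|_2^2\qquad\text{for some }\varphi\in\Theta.
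\end{equation}

Let $\varphi_0$ be the midpoint of $\Theta$. Any open ball of compact operators contains a finite rank operator $F$. For all small $\varepsilon>0$, it also contains $T=F+\varepsilon e^{-i\varphi_0}E$ for every projection $E$ of finite rank $d$. For such a $T$, inequality \eqref{obstruction} implies
$$
\frac{\varepsilon d}{\sqrt2}-|\Tr F|\le2M\bigl(\|F\|_2^2+\varepsilon^2d\bigr).
$$
This is false if $2\sqrt2M\varepsilon<1$ and $d$ is large. Hence the closure of $\mathcal Z$ contains no ball.
\end{proof}

Baire's theorem now completes the proof of Theorem \ref{six}.

\section{Combinations in a unitary orbit}

We turn to Theorem \ref{eight}. Two operators are approximately equivalent if each is a norm limit of operators unitarily equivalent to the other. We use two classical results.
\begin{itemize}
\item (Weyl--von Neumann) Any two selfadjoint operators with spectrum $[-2,2]$, acting on separable spaces, are approximately equivalent.
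\item (Voiculescu \cite{V}) Let $a$ be the image of $A\in\LH$ in the Calkin algebra, and let $\pi$ be a unital representation of the unital $C^*$-algebra $C^*(a)$ on a separable space. Then $A$ and $A\oplus\pi(a)$ are approximately equivalent.
\end{itemize}

\begin{lemma}\label{diff}
Let $A\in\LH$ be not scalar plus compact and let $\varepsilon>0$. There exists $c\in\bC$ such that every selfadjoint $X\in\LH$ with spectrum $[-2,2]$ satisfies
$$
\|X-c\,(UAU^*-VAV^*)\|<\varepsilon
$$
for some unitaries $U,V$.
\end{lemma}

\begin{proof}
We first find $B=\pi(a)$, selfadjoint operators $Z,Y$ with $\|Y\|=2$, and $\gamma\ne0$, such that $i[Z,B]=\gamma Y$. If $a$ is not normal, take $\pi$ faithful and $Z=\im B$. Then $i[Z,B]=i[\im B,\re B]$ is selfadjoint and nonzero. If $a$ is normal, its spectrum contains two distinct points $\lambda,\mu$. In this case take $B=\mathrm{diag}(\lambda,\mu)$ and $Z=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

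Let $\{t_n\}$ be dense in $[-1,1]$, and set
$$
A'=A\oplus\bigoplus_nB,\qquad Z'=0\oplus\bigoplus_nt_nZ,\qquad X'=0\oplus\bigoplus_nt_nY.
$$
Then $X'$ has spectrum $[-2,2]$ and $i[Z',A']=\gamma X'$. Fix $\tau>0$ so small that
$$
\bigl\|X'-(\gamma\tau)^{-1}\bigl(e^{i\tau Z'}A'e^{-i\tau Z'}-A'\bigr)\bigr\|<\varepsilon,
$$
and put $c=(\gamma\tau)^{-1}$. By the two results above, this strict inequality persists when $A'$ and $X'$ are replaced by suitable operators unitarily equivalent to $A$ and $X$.
\end{proof}

To remove the error, we need four such operators $X$ at which the linearized problem is solvable. Let $s_1,s_2\in\LH$ be isometries with orthogonal ranges, and put
$$
v_j=\cos(3\pi j/4)\,s_1+\sin(3\pi j/4)\,s_2,\qquad X_j=v_j+v_j^*,\qquad j=0,1,2,3.
$$
Each $v_j$ is a nonunitary isometry, so $X_j$ has spectrum $[-2,2]$. For $j\ne l$, the product $v_l^*v_j$ is a scalar of modulus at most $2^{-1/2}$. Since $\sum_{j=0}^3\zeta^{4j}=\sum_{j=0}^3\zeta^{-2j}=0$, we also have
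\begin{equation}\label{zero}
\sum_{j=0}^3\zeta^jX_j=0.
\end{equation}

\begin{lemma}\label{onto}
The real linear map $\Gamma(Z_0,\dots,Z_3)=\sum_j\zeta^j\,i[Z_j,X_j]$, defined on quadruples of selfadjoint operators, maps onto $\LH$.
\end{lemma}

\begin{proof}
For $L>0$, consider the averages
$$
\cE_j(W)=\frac1L\int_0^Le^{isX_j}We^{-isX_j}\,ds.
$$
If $W$ is selfadjoint, then
\begin{equation}\label{average}
W-\cE_j(W)=i[Z,X_j],\qquad Z=\frac1L\int_0^L(L-s)\,e^{isX_j}We^{-isX_j}\,ds,
\end{equation}
where $Z$ is selfadjoint and $\|Z\|\le L\|W\|$.

Put $\delta=1/28$, choose $N$ with $2^{-N/2}\le\delta$, and let $q_j=v_j^Nv_j^{*N}$. Then $\|q_lq_j\|\le\delta$ for $l\ne j$.

By the Wold decomposition, $v_j$ is the direct sum of a unitary and of copies of the unilateral shift $s$ on $l^2$. The projection $I-q_j$ vanishes on the unitary part and equals the finite rank projection $I-s^Ns^{*N}$ on each copy. The operator $s+s^*$ has no eigenvalue, so no nonzero Hilbert--Schmidt operator commutes with it. By the mean ergodic theorem in the Hilbert--Schmidt class, the averages of $I-s^Ns^{*N}$ tend to $0$ in norm as $L\to\infty$. We may therefore fix $L$ such that $\|\cE_j(I-q_j)\|\le\delta^2$ for all $j$. The Cauchy--Schwarz inequality then gives, for every $W\in\LH$,
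$$
\|\cE_j((I-q_j)W)\|\le\delta\|W\|,\qquad\|\cE_j(W(I-q_j))\|\le\delta\|W\|.
$$
Write $W_j=q_jWq_j$. From $W-W_j=(I-q_j)W+q_jW(I-q_j)$ and $W_j=(I-q_l)W_j+q_lq_jW_j$, we get
\begin{equation}\label{indep}
\|\cE_j(W-W_j)\|\le2\delta\|W\|,\qquad\|\cE_l(W_j)\|\le2\delta\|W\|\quad(l\ne j).
\end{equation}

Now let $T=G+iH$ with $G,H$ selfadjoint. Since $\sqrt2\,\zeta=1+i$,
$$
T=(G-G_0-H_2)+\zeta\,\sqrt2\,(G_0+H_2)+\zeta^2\,(H-H_2-G_0).
$$
Apply \eqref{average} to the three selfadjoint coefficients, with $j=0,1,2$ respectively. By \eqref{indep}, we obtain a quadruple $Z$, with $\max_j\|Z_j\|\le3L\|T\|$, such that
$$
\|T-\Gamma(Z)\|\le14\delta\|T\|=\|T\|/2.
$$
Iterating on the remainder proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}]
We use Graves' method of successive approximations \cite{G}. By Lemma \ref{onto}, there is a constant $M$ such that every $W\in\LH$ equals $\Gamma(Z)$ with $\|Z\|:=\max_j\|Z_j\|\le M\|W\|$. Given $D_0,\dots,D_3\in\LH$, put
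$$
F(Z)=\sum_{j=0}^3\zeta^je^{iZ_j}D_je^{-iZ_j}.
$$
The derivative of $F$ is jointly norm continuous in $Z$ and the $D_j$, and it equals $\Gamma$ when $Z=0$ and $D_j=X_j$. Hence there is $\varepsilon>0$ such that $F-\Gamma$ is $(2M)^{-1}$-Lipschitz on the ball $\|Z\|\le10M\varepsilon$, whenever $\|D_j-X_j\|<\varepsilon$ for all $j$. By Lemma \ref{diff}, we can choose such $D_j$ of the form $c\,(U_jAU_j^*-V_jAV_j^*)$, with a common $c$.

After scaling, we may assume that $\|T\|\le\varepsilon$. Then $\|T-F(0)\|\le5\varepsilon$ by \eqref{zero}. Start from $Z^{(0)}=0$, and choose $Z^{(n+1)}$ so that
$$
\Gamma(Z^{(n+1)}-Z^{(n)})=T-F(Z^{(n)}),\qquad\|Z^{(n+1)}-Z^{(n)}\|\le M\|T-F(Z^{(n)})\|.
$$
By induction, $\|T-F(Z^{(n)})\|\le5\varepsilon\,2^{-n}$ and the iterates stay in the ball. They converge to a solution of $F(Z)=T$. As $-\zeta^j=\zeta^{j+4}$, this is the required representation.
\end{proof}

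\section{Six operators in a unitary orbit?}

For $A$ not scalar plus compact, let $\ell(A)$ be the least $k$ such that every operator is a linear combination of $k$ operators unitarily equivalent to $A$. Corollary \ref{tuple} and Proposition \ref{meagre} give $\ell(P)=6$ for a projection $P$ of infinite rank and corank. With Theorem \ref{eight},
$$
6\le\max_A\ell(A)\le8.
$$
Our arguments do not determine this maximum.

\begin{question}
Is $\ell(A)\le6$ for every such $A$? Does this hold when $A$ is a symmetry?
\end{question}

The number $2m+2$ in Corollary \ref{tuple} is optimal for $m=1$ by \cite{R}, and for $m=2$ by Theorem \ref{six}.

\begin{question}
Is $2m+2$ optimal for all $m\ge3$?
\end{question}

\end{document}
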